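# The time-reverse of quantum theory is fixed by its eternal noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coecke, Gogioso and Selby showed that the time-reverse of a causal process theory has one state per system: eternal noise. Their theorem determines neither the noise nor the other reversed processes. We determine both for quantum theory on arbitrary von Neumann algebras with faithful reference states, including the local algebras of quantum field theory. For every time reversal that respects diagrams and undoes symmetries, the noise is the reference state. Every channel is sent to its Petz map rotated by the modular flow, with one real parameter shared by all systems. The reversal is not assumed to be linear, continuous or involutive. We also find exactly when a reversal exists. Involutivity sets the parameter to zero, which proves the uniqueness conjecture of Karmakar and Parzygnat, previously known only in finite dimension.

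---

A causal theory has only one way to discard a system, so its time-reverse has only one way to prepare one. This is the eternal noise theorem of Coecke, Gogioso and Selby [1], and it constrains later time-symmetric formulations of quantum theory [2,3]. It leaves open whether a given theory can be reversed by quantum processes, in how many ways, and with what noise.

The best answers so far come from work on retrodiction. Parzygnat and Buscemi [4] gave axioms for reversing channels relative to a prior, and asked whether the Petz map is the only solution. Surace, Li and Buscemi [5] proved that it is for matrix algebras, and Ono and Umekawa [6] extended this to all finite-dimensional algebras. Both works obtain the rotated Petz maps if involutivity is replaced by continuity in the prior. For general von Neumann algebras, uniqueness was conjectured by Karmakar and Parzygnat [7, Conjecture 7.1] and is listed as open in [5].

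Here we classify time reversals on all von Neumann algebras with faithful normal states. We assume neither involutivity nor continuity, and the channels need not preserve the reference states. The main new ingredient is a rigidity theorem: the modular flow is the only state-preserving evolution that can be assigned to all systems compatibly with symmetries and tensor products.

## Process theories

A *process theory* consists of systems and processes that compose in sequence and in parallel, that is, a symmetric monoidal category. With $I$ the trivial system, *states* are processes $I\to A$ and *effects* are processes $A\to I$.

Our systems are pairs $A=(M_A,\varphi_A)$ of a von Neumann algebra and a faithful normal *reference state*. They compose by the spatial tensor product. A *quantum process* $f:A\to B$ is given by a normal completely positive map $\hat f:M_B\to M_A$, its action on observables. Thus states are normal positive functionals and effects are positive elements. We call $f$ a *symmetry* if $\hat f$ is a $*$-isomorphism and $f\circ\varphi_A=\varphi_B$. Identities, swaps and rebracketings are symmetries. A *finite classical* system is $\mathbb C^n$ with a strictly positive probability distribution.

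We use standard modular theory [8], and drop the subscript $A$ when it is clear. The algebra $M$ acts on its GNS space $H$, with cyclic and separating unit vector $\xi$. There are an antiunitary involution $J$ and an injective positive operator $\Delta$, both fixing $\xi$, such that
$$JMJ=M',\qquad \Delta^{1/2}x\xi=Jx^*\xi\quad(x\in M).$$
The space $M\xi$ is a core for $\Delta^{1/2}$. The *modular flow* $\sigma_t(x)=\Delta^{it}x\Delta^{-it}$ consists of symmetries. All these data are preserved by symmetries and multiply under tensor products.

We also need the KMS form
$$(a|b)=\langle\xi,\,a\,Jb^*J\,\xi\rangle ,$$
which is $\operatorname{Tr}(\rho^{1/2}a\rho^{1/2}b)$ for a density matrix $\rho$. It is bilinear, symmetric, nondegenerate and normal in each argument, and $(1|b)=\varphi(b)$. For $a\ge0$, the functional $(a|\cdot)$ is positive and at most $\|a\|\varphi$. Conversely, by the commutant Radon–Nikodym theorem, every positive functional below a multiple of $\varphi$ equals $(a|\cdot)$ for a unique $a\geq0$.

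## Terminality and time reversal

**Definition 1.** Given a discarding effect $d_A$ for each system, a process $f:A\to B$ is *terminal* if $d_B\circ f=d_A$. A theory is *causal* if every process in it is terminal.

The name reflects the equivalence with relativistic causal structure proved in [9]. The result we strengthen is the following.

**Theorem 2** ([1]). *If a causal theory is reversed in a way that respects diagrams, then the reverse of $d_A$ is the only state of $A$ in the reversed theory.*

For quantum processes $d_A$ is the element $1$, so terminal means unital. Such processes are called *channels*. We consider three causal theories $\mathbf Q_0\subset\mathbf Q_b\subset\mathbf Q$, each containing all systems:

- $\mathbf Q$ contains all channels.
- $\mathbf Q_b$ contains the channels with $f\circ\varphi_A\le c\,\varphi_B$ for some constant $c$.
- $\mathbf Q_0$ contains the channels with $f\circ\varphi_A=\varphi_B$.

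The theory $\mathbf Q_b$ is large. It contains every channel with finite-dimensional output. Its states include those given by unit vectors in $M'\xi$, which are norm dense among all normal states.

**Definition 3.** Let $\mathbf C$ be a process theory with $\mathbf Q_0\subseteq\mathbf C\subseteq\mathbf Q$. A *time reversal* of $\mathbf C$ assigns to each $f:A\to B$ in $\mathbf C$ a quantum process $Tf:B\to A$, such that

- **(T1)** $T(g\circ f)=Tf\circ Tg$;
- **(T2)** $T(f\otimes g)=Tf\otimes Tg$;
- **(T3)** $Tv=v^{-1}$ for every symmetry $v$.

The processes $Tf$ form the *time-reverse* of $\mathbf C$.

Respecting diagrams means (T1), (T2), and (T3) for identities and swaps. The rest of (T3) is the requirement, used in [1] to motivate the Hermitian adjoint, that reversible dynamics be undone. We do not ask that $Tf$ be a channel, or that it preserve reference states.

The basic example is the Petz map [10,11]. For $f\in\mathbf Q_b$, define $Rf$ by
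$$\big(\widehat{Rf}(a)\,\big|\,b\big)_B=\big(a\,\big|\,\hat f(b)\big)_A\qquad(a\in M_A,\ b\in M_B).\tag{1}$$
Its rotations [12] are defined by
$$\widehat{R_tf}=\sigma^B_t\circ\widehat{Rf}\circ\sigma^A_{-t}.$$
The following facts are essentially known [7,10,11]. We prove them in the form needed here.

**Proposition 4.** *Each $R_t$ is a time reversal of $\mathbf Q_b$. The process $R_tf$ is a channel if and only if $f\in\mathbf Q_0$. In that case $R_tf\in\mathbf Q_0$ and $RRf=f$.*

*Proof.* For $a\ge0$, the right side of (1) is a positive functional of $b$, bounded by $c\|a\|\varphi_B$. So (1) defines a unique positive linear map $\widehat{Rf}$. Applying this to $f\otimes\mathrm{id}$, with a matrix algebra as second factor, gives complete positivity. Setting $b=1$ gives $\varphi_B\circ\widehat{Rf}=\varphi_A$. This implies normality, because $\varphi_B$ is faithful and both states are normal.

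Conditions (T1)–(T3) follow from uniqueness in (1), checking (T2) on elementary tensors. Setting $a=1$ shows that $\widehat{Rf}(1)=1$ exactly when $f\in\mathbf Q_0$. Symmetry of the form then gives $RRf=f$. The statements for $R_t$ follow because $\sigma_t$ commutes with symmetries and multiplies under tensor products. ∎

## Rigidity of the modular flow

**Theorem 5.** *Suppose every system $A$ is assigned an injective, positive, unital linear map $\theta_A:M_A\to M_A$, such that*

- *(a) $\varphi_A\circ\theta_A=\varphi_A$;*
- *(b) $\theta_A\circ\hat v=\hat v\circ\theta_B$ for every symmetry $v:A\to B$;*
- *(c) $\theta_{A\otimes B}(a\otimes b)=\theta_A(a)\otimes\theta_B(b)$.*

*Then there is one $t\in\mathbb R$ such that $\theta_A=\sigma^A_t$ for all $A$.*

In finite dimension one can compare the eigenspaces of $\Delta$ by adjoining ancillas that compensate their eigenvalues [5]. In general $\Delta$ may have no eigenvector besides $\xi$. We overcome this with an estimate that is uniform over all systems. Its proof combines Connes' $2\times2$ matrix trick [13] with the classical argument for outerness of product automorphisms [8, Ch. XIV].

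*Proof.* A positive unital map is a contraction. Put
$$\delta(y)=\|(1-\Delta^{1/2})y\xi\|=\|y\xi-Jy^*\xi\| .$$
This is a norm-continuous seminorm on $M$, with $\delta(1)=0$ and $\delta(y^*)=\delta(y)$. For a unitary $u\in M$, put
$$\varepsilon(u)=1-|\varphi(u\,\theta(u^*))|\in[0,1].$$

**Step 1: there is a constant $K$ with $\varepsilon(u)\le K\delta(u)^2$ for all systems and all unitaries.**

Suppose not. For each $k\geq1$, choose a system and a unitary with $\varepsilon>2^k\delta^2$, and repeat this pair $\lceil1/\varepsilon\rceil$ times. The $k$-th block contributes at least $1$ to the sum of the $\varepsilon$'s, and at most $2^{1-k}$ to the sum of the $\delta^2$'s. We obtain systems $A_i=(M_i,\varphi_i)$ and unitaries $u_i\in M_i$ with
$$\sum_i\delta(u_i)^2<\infty,\qquad\sum_i\varepsilon(u_i)=\infty.\tag{2}$$

The unit vector $\eta_i=u_iJu_iJ\xi_i$ is cyclic and separating, and it induces the state $\varphi_i(u_i^*\,\cdot\,u_i)$. We have $\|\eta_i-\xi_i\|=\delta(u_i)$ and
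$$\langle\xi_i,\eta_i\rangle=\langle u_i^*\xi_i,\Delta^{1/2}u_i^*\xi_i\rangle\ge0.$$
Hence $1-\langle\xi_i,\eta_i\rangle=\delta(u_i)^2/2$, which is summable.

For $n\geq0$, let $(P_n,\omega_n)=\bigotimes_{i>n}(M_i,\varphi_i)$. By von Neumann's equivalence criterion for product vectors [14], summability implies that $\bigotimes_{i>n}\eta_i$ lies in the GNS space of $\omega_n$, and that its modifications in finitely many factors span a dense subspace. This vector is therefore cyclic for $P_n'$, so it defines a faithful normal state $\omega_n'$ on $P_n$.

Let $e_{jk}$ be the $2\times2$ matrix units. Let $B_n$ be the system with algebra $P_n\otimes M_2(\mathbb C)$ and reference state
$$\sum_{j,k}x_{jk}\otimes e_{jk}\ \longmapsto\ \tfrac12\omega_n(x_{11})+\tfrac12\omega'_n(x_{22}).$$
For $|z|=1$, conjugation by $1\otimes\operatorname{diag}(1,z)$ is a symmetry of $B_n$. It multiplies the $(2,1)$ entry by $z$ and the $(1,2)$ entry by $\bar z$, and fixes the diagonal. By (b),
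$$\theta_{B_n}(1\otimes e_{21})=c_n\otimes e_{21}\quad\text{for some }c_n\in P_n,\ \|c_n\|\le1 .$$

Write $P_0=M_1\otimes\dots\otimes M_n\otimes P_n$, and set
$$U_n=u_1\otimes\dots\otimes u_n,\qquad W_n=1\otimes1\otimes e_{11}+U_n\otimes1\otimes e_{22}.$$
The state $x\mapsto\omega_0'\big((U_n\otimes1)x(U_n^*\otimes1)\big)$ equals $\varphi_1\otimes\dots\otimes\varphi_n\otimes\omega_n'$. So $y\mapsto W_nyW_n^*$ is a state-preserving isomorphism from the algebra of $A_1\otimes\dots\otimes A_n\otimes B_n$ onto that of $B_0$. It sends $x\otimes c\otimes e_{21}$ to $U_nx\otimes c\otimes e_{21}$.

Apply (b) and (c) to the element $U_n^*\otimes1\otimes e_{21}$. This gives, for every $n$,
$$c_0=w_1\otimes\dots\otimes w_n\otimes c_n,\qquad w_i=u_i\,\theta_{A_i}(u_i^*).$$
If $b$ belongs to the first $k$ factors of $P_0$, then for all $n>k$,
$$|\omega_0(bc_0)|\le\|b\|\prod_{i=k+1}^n\big(1-\varepsilon(u_i)\big).$$
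By (2), the product tends to $0$. Such elements $b$ are ultraweakly dense and $\omega_0$ is faithful, so $c_0=0$. This contradicts the injectivity of $\theta_{B_0}$.

**Step 2: linearising the estimate.**

Let $x$ be self-adjoint and $u=e^{isx}$. Then $\delta(u)=|s|\delta(x)+O(s^2)$. By (a),
$$\varphi(u\,\theta(u^*))=1-s^2\varphi\big(x^2-x\theta(x)\big)+O(s^3).$$
Letting $s\to0$ in Step 1 gives $\operatorname{Re}\varphi(x^2-x\theta(x))\le K\delta(x)^2$. Kadison's inequality $\theta(x)^2\le\theta(x^2)$ [15] and (a) give $\varphi(\theta(x)^2)\le\varphi(x^2)$. Therefore
$$\|(x-\theta(x))\xi\|^2\le2\operatorname{Re}\varphi\big(x^2-x\theta(x)\big)\le2K\delta(x)^2.$$
The real and imaginary parts of any $y\in M$ have $\delta$ at most $\delta(y)$. Hence
$$\|(y-\theta(y))\xi\|\le L\,\delta(y),\qquad L=2\sqrt{2K}.$$

In particular, $\theta$ is the identity on a matrix algebra with its normalised trace, since there $\Delta=1$. By (c), every $\theta_A$ is then completely positive. The Schwarz inequality and (a) show that $V_Ay\xi=\theta_A(y)\xi$ defines a contraction on $H_A$. By (c), $V_{A\otimes B}=V_A\otimes V_B$. By (b), $V_A$ commutes with every $\Delta_A^{is}$. Since $M\xi$ is a core,
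$$\|(1-V)\zeta\|\le L\,\|(1-\Delta^{1/2})\zeta\|\qquad(\zeta\in\operatorname{dom}\Delta^{1/2}),\tag{3}$$
with the same $L$ for all systems.

**Step 3: qubits.**

For $h\in\mathbb R$, let $G_h$ be the qubit with density matrix proportional to $\operatorname{diag}(e^h,1)$. The vector $\zeta_h=e_{12}\xi$ satisfies $\Delta\zeta_h=e^h\zeta_h$. Conjugations by diagonal unitaries are symmetries, so (b) gives $V\zeta_h=\chi(h)\zeta_h$ for a number $|\chi(h)|\le1$.

Apply (3) to $\zeta_h$, and to the $\Delta$-invariant vector $\zeta_h\otimes\zeta_k\otimes\zeta_{-h-k}$. This yields
$$|1-\chi(h)|\le L\,|1-e^{h/2}|,\qquad\chi(h)\chi(k)\chi(-h-k)=1 .$$
The first relation shows that $\chi(0)=1$ and that $\chi$ is continuous at $0$. The second then shows that $\chi$ is a homomorphism from $\mathbb R$ to the unit circle. So $\chi(h)=e^{ith}$ for some $t\in\mathbb R$.

**Step 4: all systems.**

Apply (3) to $\zeta\otimes\zeta_{-h}$ in the system $A\otimes G_{-h}$:
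$$\|(V_A-e^{ith})\zeta\|\le L\,\|(1-e^{-h/2}\Delta_A^{1/2})\zeta\|.$$
Fix $r>0$. If $\zeta$ lies in the spectral subspace of $\log\Delta_A$ for $[h,h+r)$, it follows that
$$\|(V_A-\Delta_A^{it})\zeta\|\le\big(L(e^{r/2}-1)+|t|r\big)\|\zeta\|.$$
As $h$ runs through $r\mathbb Z$, these subspaces form an orthogonal decomposition of $H_A$ that reduces both $V_A$ and $\Delta_A^{it}$. So the bound holds for all $\zeta\in H_A$. Letting $r\to0$ gives $V_A=\Delta_A^{it}$. Since $\xi$ is separating, $\theta_A=\sigma_t^A$. ∎

## Main result

**Theorem 6 (The noise fixes the time-reverse).** *Let $\mathbf C$ be any process theory with $\mathbf Q_0\subseteq\mathbf C\subseteq\mathbf Q$.*

1. *$\mathbf C$ has a time reversal if and only if $\mathbf C\subseteq\mathbf Q_b$.*
2. *In every time-reverse of $\mathbf C$, the only state of $A$ is $\varphi_A$.*
3. *If $\mathbf C\subseteq\mathbf Q_b$, its time reversals are exactly the $R_t$ with $t\in\mathbb R$, and these are pairwise distinct.*

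Steps 2 and 3 below follow the finite-dimensional strategy. Comparing a reversal with the Petz map, and reducing the difference to one map per system, is the approach of [5]. Treating classical systems first and extracting a linear map from measurements is the approach of [6].

*Proof.* Proposition 4 gives existence. Let $T$ be any time reversal of $\mathbf C$.

**Step 1: the noise.**

Write $\nu_A=Td_A$, a normal positive functional, and $\kappa_A=T\varphi_A$, a positive element. Reversing $d_A\circ\varphi_A=\mathrm{id}_I$ gives $\nu_A(\kappa_A)=1$, so both are nonzero.

Let $Z$ be the countably infinite tensor power of $A$. The shift identifies $A\otimes Z$ with $Z$ by a symmetry. Under this identification, (T1)–(T3) give
$$\nu_Z=\nu_A\otimes\nu_Z,\qquad\kappa_Z=\kappa_A\otimes\kappa_Z .$$
Hence $\nu_A(1)=1$ and $\|\kappa_A\|=1$ for every system, including $Z$.

Let $a^{(n)}$ be the copy of $a\in M_A$ in the $n$-th factor of $Z$. Iterating the first equation gives $\nu_Z(a^{(n)})=\nu_A(a)$. On the other hand, $a^{(n)}\to\varphi_A(a)1$ ultraweakly: the sequence is bounded, and its matrix elements between vectors supported on finitely many factors eventually equal those of $\varphi_A(a)1$. As $\nu_Z$ is normal, $\nu_A=\varphi_A$.

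Now $\varphi_A(\kappa_A)=1$ and $0\le\kappa_A\le1$, so $\kappa_A=1$ by faithfulness. Thus
$$Td_A=\varphi_A,\qquad T\varphi_A=d_A.$$
With Theorem 2, this proves statement 2.

Reversing $d_B\circ f=d_A$ and $f\circ\varphi_A=\varphi_B$ now shows that $T$ maps $\mathbf Q_0$ into itself. Define $Ff=T(Rf)$ on $\mathbf Q_0$. Then $F$ preserves inputs, outputs, $\circ$ and $\otimes$. It fixes every symmetry, every $d_A$ and every $\varphi_A$.

**Step 2: $F$ fixes every process of $\mathbf Q_0$ between finite classical systems.**

Let $S$ be a stochastic matrix from $(X,p)$ to $(Y,q)$ with $Sp=q$. Let $\Lambda$ be $L^\infty[0,1]$ with Lebesgue measure. Cut each $\{x\}\times[0,1]$ into intervals of lengths $S(y|x)$. Cut each $\{y\}\times[0,1]$ into intervals of lengths $p(x)S(y|x)/q(y)$.

The two pieces labelled $(x,y)$ both have measure $p(x)S(y|x)$. Matching them affinely gives a symmetry $v:X\otimes\Lambda\to Y\otimes\Lambda$ with
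$$S=(\mathrm{id}\otimes d_\Lambda)\circ v\circ(\mathrm{id}\otimes\varphi_\Lambda).$$
Each factor is fixed by $F$.

**Step 3: $T=R_t$ on $\mathbf Q_0$.**

Let $\mathbf a=(a_1,\dots,a_n)$ be nonzero positive elements of $M_A$ with sum $1$. They define a measurement $m_{\mathbf a}\in\mathbf Q_0$, whose output is $\mathbb C^n$ with distribution $\varphi_A(a_j)$. The process $Fm_{\mathbf a}$ has the same input and output. It is therefore a measurement $m_{\mathbf a'}$ with $\varphi_A(a_j')=\varphi_A(a_j)$.

For $0\le a\le1$ with $a\ne0,1$, write $m_a$ for the measurement $(a,1-a)$, and define $\theta_A(a)$ by
$$Fm_a=m_{\theta_A(a)}.$$
Set $\theta_A(0)=0$ and $\theta_A(1)=1$. Merging outcomes is a classical process in $\mathbf Q_0$, so Step 2 gives
$$\theta_A\Big(\sum_{j\in E}a_j\Big)=\sum_{j\in E}a_j'\qquad\text{for every }E\subseteq\{1,\dots,n\}.$$
Thus $\theta_A(a+b)=\theta_A(a)+\theta_A(b)$ whenever $a,b\geq0$ and $a+b\le1$. As in [16], additivity gives monotonicity and rational homogeneity, and these together give real homogeneity. So $\theta_A$ extends to a positive unital linear map on $M_A$, which satisfies (a).

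For $f:A\to B$ in $\mathbf Q_0$ we have $m_b\circ f=m_{\hat f(b)}$. Applying $F$ and extending linearly gives
$$\widehat{Ff}\circ\theta_B=\theta_A\circ\hat f.\tag{4}$$
Taking $f$ to be a symmetry gives (b). Applying $F$ to $m_{\mathbf a}\otimes m_{\mathbf b}$, which is the measurement $(a_j\otimes b_k)_{j,k}$, gives (c).

To prove injectivity, suppose $\theta_B(y)=0$. By Step 2, $\theta$ is the identity on finite classical systems. So (4) with $f=Rm_b$ gives $\widehat{Rm_b}(y)=0$. By (1), $(y|b)_B=0$. Together with $\varphi_B(y)=\varphi_B(\theta_B(y))=0$, this covers all $0\le b\le1$, so $y=0$.

Theorem 5 now gives $\theta_A=\sigma^A_t$ for a single $t$. By (4), $F$ equals the map $F_t$ defined by
$$\widehat{F_tf}=\sigma_t^A\circ\hat f\circ\sigma_{-t}^B .$$
Hence $Tf=F_t(Rf)=R_tf$ on $\mathbf Q_0$.

**Step 4: the remaining processes.**

Replacing $\widehat{Tf}$ by $\sigma^B_{-t}\circ\widehat{Tf}\circ\sigma^A_t$ gives another time reversal of $\mathbf C$. We may therefore assume $T=R$ on $\mathbf Q_0$.

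Between finite classical systems, (1) defines $R$ on all nonnegative matrices, as an involutive weighted transposition. On the processes of $\mathbf C$ between such systems, $\Gamma=R\circ T$ preserves $\circ$ and $\otimes$, and fixes those in $\mathbf Q_0$.

Let $D$ be a fair bit with values $\pm1$, and let $S:D\to D$ lie in $\mathbf C$. The matrix $\Gamma S$ is stochastic, because $d_D\circ\Gamma S=\Gamma(d_D\circ S)=d_D$. On input $x$, write the mean output of $S$ as $\alpha x+\beta$, and that of $\Gamma S$ as $\alpha'x+\beta'$. Consider two circuits with input $x$:

- Toss a fair coin $r$, feed $rx$ to $S$, and multiply the result by $r$. The mean output is $\alpha x$.
- Feed a fair coin to $S$, and multiply the result by $x$. The mean output is $\beta x$.

Apart from $S$, these circuits use only $\varphi_D$, $d_D$ and permutations of $D\otimes D$. So $\Gamma$ acts on them by replacing $S$ with $\Gamma S$. But each circuit as a whole preserves the fair distribution, so it is fixed by $\Gamma$. Hence $\alpha'=\alpha$ and $\beta'=\beta$, which means $TS=RS$.

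Now take any $f:A\to B$ in $\mathbf C$. Choose $0\le a\le1$ in $M_A$ and $0\le b\le1$ in $M_B$ with $\varphi_A(a)=\varphi_B(b)=\frac12$. Then
$$S=m_b\circ f\circ Rm_a:D\to D,\qquad TS=m_a\circ Tf\circ Rm_b .$$
Let $e$ be the indicator of the first outcome of $D$. Since $TS=RS$, we have $(\widehat{TS}(e)|e)_D=(e|\hat S(e))_D$. Using (1) for $m_a$ and $m_b$, this reads
$$\big(\widehat{Tf}(a)\,\big|\,b\big)_B=\big(a\,\big|\,\hat f(b)\big)_A .$$
The permitted elements span their algebras: they include $\frac12$ and $\frac12+x$ for every small self-adjoint $x$ of mean zero. So the equation holds for all $a$ and $b$.

Setting $a=1$ gives $f\circ\varphi_A\le\|\widehat{Tf}(1)\|\,\varphi_B$. Thus $f\in\mathbf Q_b$, and $Tf=Rf$ by uniqueness in (1). Undoing the initial replacement gives $T=R_t$ on all of $\mathbf C$.

Finally, $R_t(Rm_a)=F_tm_a=m_{\sigma_t(a)}$. So $R_t$ determines $\sigma_t$ on every qubit $G_h$, hence $e^{ith}$ for all $h$, hence $t$. ∎

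In [7], a *retrodiction functor* is an inverting symmetric monoidal dagger on the category of von Neumann algebras with faithful normal states and state-preserving normal unital completely positive maps. Such a functor is a time reversal $T$ of $\mathbf Q_0$ with $T\circ T=\mathrm{id}$.

**Corollary 7** (Conjecture 7.1 of [7]). *The Petz map is the only retrodiction functor.*

*Proof.* By Theorem 6, $T=R_t=F_t\circ R$. Since $R$ reverses composition and inverts the symmetries $\sigma_t$, it commutes with $F_t$. Hence $T\circ T=F_{2t}$. By the last paragraph of the preceding proof, this is the identity only for $t=0$. ∎

The proofs enlarge systems only by countable tensor products, matrix algebras and $L^\infty[0,1]$. All the results therefore also hold when systems are restricted to have separable predual.

## Example: Time-reversing matrices and fields

For matrix algebras with reference densities $\rho_A$ and $\rho_B$, the reversed process acts on density matrices by
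$$R_tf(X)=\rho_A^{1/2+it}\,\hat f\big(\rho_B^{-1/2-it}X\rho_B^{-1/2+it}\big)\,\rho_A^{1/2-it}.$$
If both references are maximally mixed, with dimensions $n_A$ and $n_B$, this is $(n_B/n_A)\hat f(X)$ for every $t$. Up to normalisation, this is the Hermitian adjoint chosen as an example in [1], and its noise is white. Theorem 6 shows that no other choice extends to a time reversal of all systems.

Next take the algebra of a Rindler wedge in a Wightman field theory, with the vacuum as reference. By the Bisognano–Wichmann theorem [17], $\sigma_t$ is the Lorentz boost preserving the wedge, with rapidity of magnitude $2\pi|t|$. The eternal noise of this system is the vacuum, which a uniformly accelerated observer sees as thermal. Any two time reversals of its channels differ only by conjugation with a boost.

## No-go: Reversing every channel

Flipping diagrams always produces an abstract reversed theory. Theorem 6 says when the flipped boxes can be realised as quantum processes.

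**Corollary 8.** *The theory $\mathbf Q$ of all channels has no time reversal. A theory $\mathbf Q_0\subseteq\mathbf C\subseteq\mathbf Q$ has a time-reverse consisting of channels if and only if $\mathbf C=\mathbf Q_0$.*

*Proof.* An unbounded probability density on $[0,1]$ is a state of $\Lambda$ that lies in $\mathbf Q$ but not in $\mathbf Q_b$, so statement 1 of Theorem 6 applies. The second claim follows from statement 3 and Proposition 4. ∎

Thus $\mathbf Q_b$ is the largest of these theories that can be reversed, and $\mathbf Q_0$ is the only one that coincides with its time-reverse. Chiribella, Aurell and Życzkowski [2] proved a related finite-dimensional no-go theorem, for bijections of quantum operations that preserve mixtures. Corollary 8 needs neither of those assumptions, but uses compatibility with diagrams instead.

## Discussion and conclusion

Theorem 2 applies to every causal theory, and describes only the states of its time-reverse. Theorem 6 is specific to quantum systems and adds (T3). In return it decides whether a time-reverse exists, identifies its noise, and gives every reversed process in terms of that noise and one real number.

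Our hypothesis is that a single rule reverses all systems, as in the conjecture of [7]. The theorems of [5,6] assume a rule only on finite-dimensional systems, so they are not formal consequences of ours. Conversely, the continuity assumption in their non-involutive classification cannot be removed in their setting. There one may replace $\rho^{it}$ by $\chi(\log\rho)$, for any discontinuous homomorphism $\chi$ from $\mathbb R$ to the unit circle, and (T1)–(T3) still hold. Theorem 6 shows that none of these reversals extends to all systems. Compatibility with infinite tensor products supplies the continuity, through (3).

Theorem 5 also bears on the thermal time hypothesis of Connes and Rovelli [18], which takes the modular flow as physical time. The flow is usually singled out by the KMS condition. Theorem 5 singles it out, up to a universal rescaling of time, by covariance and composition alone. We have not treated non-faithful reference states, or reversals that fail (T3).
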